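\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FT}{\mbox{FT-APX}}
\newcommand{\again}[2]{\medskip\noindent\textbf{Lemma~\ref{#1}.}~\emph{#2}}

\title{A Short Proof of the Optimal Bounds for\\ Approximate Selection with Unreliable Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every comparison among $n$ elements errs independently with a known constant probability, and that an element of rank in $(k-n\varepsilon,k+n\varepsilon]$ must be found with probability $1-Q$.
Huang, Liu and Rutschmann proved that expected $O(\frac{k}{n}\varepsilon^{-2}\log\frac1Q)$ comparisons suffice, and that $\Omega(\min\{n,\frac{k}{n}\varepsilon^{-2}\log\frac1Q\})$ are needed even without faults.

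We give short, self-contained proofs of both bounds, including the approximate minimum case.
The algorithm is rejection sampling: it draws one candidate at a time from a knockout tournament and tests it against fresh tournament winners.
The lower bound compares the probability that a sample order statistic has rank $r$ with the probabilities of the ranks $r-s$ and $r+s$, where $s$ is the number of correct answers.
The only concentration result used is Hoeffding's inequality.
\end{abstract}

\section{Introduction}\label{sec-intro}

We revisit the task of finding an element of roughly prescribed rank when comparisons may be wrong.
An instance of $\FT(k,\varepsilon)$ consists of a totally ordered set $S$ of $n$ elements, an integer $0\le k\le\frac n2$ and a parameter $0<\varepsilon\le\frac12$.
It asks for an element whose rank lies in $(k-n\varepsilon,k+n\varepsilon]$.
In the terminology of~\cite{HLR}, these elements are \emph{relevant}, those below them are \emph{small}, and those above them are \emph{large}.
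We write $s$ for the number of relevant elements and assume $s\ge1$, which is automatic for $k\ge1$.

The order is accessible only through comparisons.
Each one gives the wrong answer with a known constant probability $p<\frac12$, independently of all others, including earlier comparisons of the same pair.
An algorithm is allowed to fail with probability $Q$, where $0<Q<\frac12$.
Constants in asymptotic notation may depend on $p$.

In this model, Feige et al.~\cite{Feige} showed that exact selection costs $\Theta(n\log\frac kQ)$ comparisons.
Leucci and Liu~\cite{LL} showed that the approximate minimum ($k=0$) costs expected $\Theta(\varepsilon^{-1}\log\frac1Q)$.
Huang, Liu and Rutschmann then treated general $k$. Their main result is the following.

\begin{theorem}[\cite{HLR}]\label{thm-main}
Let $\Lambda=\max\{\varepsilon^{-1},\frac kn\varepsilon^{-2}\}$.
\begin{enumerate}[label=(\roman*)]
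\item $\FT(k,\varepsilon)$ can be solved with probability at least $1-Q$ using expected $O(\Lambda\log\frac1Q)$ comparisons.
\item Fix a constant $\gamma>0$ and suppose that $\frac sn\le1-Q-\gamma$.
Then every randomized algorithm with success probability at least $1-Q$ needs expected $\Omega(\min\{n,\Lambda\log\frac1Q\})$ comparisons, even if comparisons never fail.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rm-guess}
The condition in (ii) says that a blind guess does not already come close to solving the problem.
It holds with $\gamma=\frac1{10}$ for all $Q<\frac12$ as soon as $s\le\frac25n$, for instance if $\varepsilon\le\frac18$ and $n\ge7$.
It is not written out in~\cite{HLR}, but it cannot be dropped: for $k=\frac n2$, $\varepsilon=0.3$, $Q=0.45$ and large $n$, a random element is a good enough answer.
Remark~\ref{rm-necessary} shows that the fault-free bound is false whenever the condition fails, so nothing is lost by stating it.
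\end{remark}

\subsection{Our Contributions}

We give a new and much shorter proof of Theorem~\ref{thm-main}.

The algorithm in~\cite{HLR} purifies a sequence of re-sampled multisets by taking minima of pairs, inserts dummy elements, and purifies again by taking medians of triples.
It then calls the selection algorithm of~\cite{Feige}, and a separate top level amplifies the success probability.
The analysis has to follow the position and the width of the relevant range through all these multisets.

Our algorithm keeps a single candidate.
Comparing the candidate with a fresh sample is a coin toss.
If candidates and samples have the same distribution, then the bias of this coin is \emph{uniformly distributed}, whatever that distribution is.
It remains to find a coin whose bias lies in a given interval of length $\ell$.
About $\ell^{-1}$ coins must be tried, and a full test takes about $\ell^{-2}$ tosses.
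By uniformity, however, most coins are far from the interval, and a few short tests discard them at an average cost of only $O(\ell^{-1})$.
Sampling by a knockout tournament gives the right dependence on $k$, and the length of the last test gives the right dependence on $Q$.

The lower bound in~\cite{HLR} rests on a hypergeometric tail bound, derived from entropy estimates for binomial coefficients.
It needs an additional amplification argument for large $Q$, and it invokes~\cite{LL} for small $k$.
We keep its first step, a reduction to order statistics, and replace the rest by one elementary lemma.
The core of that lemma is the identity $(z-s)(z+s)=z^2-s^2$.

Two secondary results of~\cite{HLR} are not treated here: a worst-case variant of the algorithm, and an additional lower bound for the range $\Lambda\log\frac1Q=\Omega(n)$.

Section~\ref{sec-pre} fixes notation.
Section~\ref{sec-top} assembles the algorithm from two components, which are built in Sections~\ref{sec-coin} and~\ref{sec-tournament}.
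Section~\ref{sec-lower} proves the lower bound.
The calculations behind two lemmas are given in full in the appendix.

\subsection{Brief Literature}

The closest work is~\cite{HLR}.
Its conference and journal versions state the same two bounds; our description of its proof refers to the arXiv version.
Knockout tournaments with longer matches in later rounds go back to Feige et al.~\cite{Feige}.
Leucci and Liu~\cite{LL} sample by taking the minimum of a random group, and they test a candidate by comparing it with random elements.
Both~\cite{LL} and~\cite{HLR} finish with a trial-and-error loop, and our tournament can be seen as the minimum-of-two process of~\cite{HLR} without re-sampling.
For the wider area, see Pelc's survey~\cite{Pelc}.

Searching an infinite supply of coins for a heavy one was studied by Chandrasekaran and Karp~\cite{CK}, Jamieson et al.~\cite{JHR}, Grossman and Moshkovitz~\cite{GM}, and Gong and Sellke~\cite{GS}.
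Discarding unpromising coins early is standard there, and geometric test schedules are familiar from median elimination~\cite{EMM}.
Recently, Kale et al.~\cite{KST} used an early-rejecting sequential test on random proposals for hypothesis selection.
The general bounds for heavy coins are of order $\alpha^{-1}\Delta^{-2}$ for a fraction $\alpha$ of good coins and a gap $\Delta$.
Here that would be $\ell^{-3}$, and the uniform distribution of the biases is what saves a factor $\ell^{-1}$.

Three small devices below are classical: the randomized probability integral transform, Bayes's integral for a coin of uniformly random bias, and the symmetric shift used in Gaussian small-ball estimates.

\section{Preliminary}\label{sec-pre}

Let $a=\max\{0,k-\lceil n\varepsilon\rceil\}$ and $b=k+\lfloor n\varepsilon\rfloor$.
The relevant ranks are those in $(a,b]$, so $s=b-a$.
Since $k\le\frac n2$ and $\varepsilon\le\frac12$, we have $a+b\le n$.
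We prove both bounds with $\Lambda$ replaced by
\[W=\frac{nb}{s^2}.\]
This suffices. If $n\varepsilon\ge1$, then $s=\Theta(n\varepsilon)$ and $b=\Theta(k+n\varepsilon)$, so $W=\Theta(\Lambda)$.
If $n\varepsilon<1$, then $s=1$ and $b=k\ge1$, so $n\le W=nk\le\Lambda$.
In that case the upper bound in terms of $W$ is the stronger one, and both lower bounds read $\Omega(n)$.

The \emph{bias} of a coin is its probability of showing heads.

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem-hoeffding}
If $\hat\theta$ is the fraction of heads in $t$ independent tosses of a coin of bias $\theta$, then $\Pr[\,|\hat\theta-\theta|\ge d\,]\le2e^{-2td^2}$ for all $d>0$.
\end{lemma}

In particular, for every $i\ge1$, a majority vote over a suitable odd number $O(i)$ of comparisons errs with a probability $q_i\le4^{-i}$.
The number $q_i$ is the same for all pairs of distinct elements, and it is known because $p$ is.

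\section{Top Level of Algorithm}\label{sec-top}

The algorithm has two components.
The first is a \emph{sampler} (Theorem~\ref{thm-sampler}), each call of which returns an independent random element using $O(\frac nb)$ comparisons.
The probability $F(r)$ that this element has rank at most $r$ is known for every $r$, and
\[F(b)-F(a)\ge\frac{s}{9b}.\]

The second is a \emph{coin selection} procedure (Theorem~\ref{thm-coin}).
It is given an interval $I\subseteq[p,1-p]$ of length $\ell>0$, and it can draw independent coins whose hidden biases are uniform on $[p,1-p]$.
With probability at least $1-Q$, it returns a coin with bias in the interior of $I$.
It uses expected $O(\ell^{-2}\log\frac1Q)$ draws and tosses.

We connect the two as follows.
\begin{enumerate}
\item To \emph{draw} a coin, take an element $x$ from the sampler and an independent uniform number $\xi\in[0,1]$. The coin is the pair $(x,\xi)$.
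\item To \emph{toss} $(x,\xi)$, take a fresh element $y$ from the sampler.
If $y\ne x$, compare the two once and announce heads if $y$ is reported smaller.
If $y=x$, announce heads with probability $p+(1-2p)\xi$.
\item Run coin selection with $I=[\,p+(1-2p)F(a),\ p+(1-2p)F(b)\,]$, and output the element $x$ of the returned coin.
\end{enumerate}

Let $r$ be the rank of $x$, and let $f=F(r)-F(r-1)$.
The tosses of $(x,\xi)$ are independent, with bias
\[(1-p)F(r-1)+p\big(1-F(r)\big)+f\big(p+(1-2p)\xi\big)=p+(1-2p)U,\qquad U=F(r-1)+\xi f.\]
The number $U$ arises by choosing one of the intervals $[F(r-1),F(r)]$ with probability equal to its length, and then a uniform point in it.
Hence $U$ is uniform on $[0,1]$, and the bias is uniform on $[p,1-p]$, as required.

If $x$ is small then $U\le F(a)$, and if $x$ is large then $U\ge F(b)$.
So a coin with bias in the interior of $I$ has a relevant element.
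Finally, $I$ has length $\Omega(\frac sb)$, and a draw or toss costs $O(\frac nb)$ comparisons.
The expected total is $O\big(\frac nb\cdot\frac{b^2}{s^2}\log\frac1Q\big)$, which gives part (i) of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-upper}
Expected $O(W\log\frac1Q)$ comparisons suffice to find a relevant element with probability at least $1-Q$.
\end{theorem}

\section{Approximate Coin Selection}\label{sec-coin}

We look for a coin with bias in an interval $I\subseteq[p,1-p]$ of length $\ell$ and midpoint $\tau$.
Let $\rho=\frac1{1-2p}\ge1$ be the density of the biases.
Let $\delta=8^{-L}$ be the largest power of $\frac18$ with $6\delta\le\ell$, so that $L\ge1$ and $\delta=\Theta(\ell)$.
Define the integers
\[t_j=8^{-j}\delta^{-2}\quad(1\le j\le L),\qquad t_0=\Big\lceil\delta^{-2}\ln\frac5Q\Big\rceil.\]
\emph{Test $j$} makes $t_j$ fresh tosses of a coin.
The coin passes if its fraction of heads is within $2\cdot4^j\delta$ of $\tau$.
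The procedure repeats the following \emph{trial} until a coin is accepted:
\begin{quote}
Draw a coin and run the tests $L,L-1,\dots,0$ in this order. Discard the coin at the first test it fails, and accept it if it passes them all.
\end{quote}

From one test to the next, the number of tosses grows by a factor of $8$ while the window shrinks by a factor of $4$.
Since $4<8<4^2$, the early tests are both cheap and reliable.
The next lemma, proved in Appendix~\ref{ap-coin}, makes this precise.

\newcommand{\lemtests}{The tests have the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For $1\le j\le L$, a newly drawn coin would pass test $j$ with probability at most $5\rho\,4^j\delta$.
\item A coin with bias $\theta$, $|\theta-\tau|\le\delta$, passes all tests with probability at least $\frac23$.
\item A coin with bias $\theta$, $|\theta-\tau|\ge3\delta$, passes test $0$ with probability at most $\frac{Q}{20}$.
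\end{enumerate}}
\begin{lemma}\label{lem-tests}
\lemtests
\end{lemma}

By (2), a trial accepts with probability $\alpha\ge2\rho\delta\cdot\frac23\ge\rho\delta$.
Call a coin \emph{bad} if its bias is not in the interior of $I$; then $|\theta-\tau|\ge3\delta$.
An accepted coin has passed tests $1$ and $0$, which are independent given $\theta$.
By (1) and (3), a trial therefore accepts a bad coin with probability at most $20\rho\delta\cdot\frac Q{20}\le\alpha Q$.
The trials are independent and identically distributed, so the returned coin is bad with probability at most $Q$.

Test $j-1$ is run only after test $j$ is passed.
By (1), the expected number of draws and tosses in one trial is at most
\[1+t_L+\sum_{j=1}^L5\rho\,4^j\delta\cdot t_{j-1}
=1+\frac1\delta+20\rho\delta t_0+\frac{40\rho}{\delta}\sum_{j=2}^L2^{-j}
=O\Big(\frac\rho\delta\log\frac1Q\Big).\]
The $i$-th trial takes place with probability $(1-\alpha)^{i-1}$, so the expected total is $\frac1\alpha\le\frac1{\rho\delta}$ times the expected cost of one trial.
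We have proved the following.

\begin{theorem}\label{thm-coin}
Expected $O(\ell^{-2}\log\frac1Q)$ draws and tosses suffice to find, with probability at least $1-Q$, a coin whose bias lies in the interior of $I$.
\end{theorem}

\section{Tournament Sampling}\label{sec-tournament}

We now build the sampler.
Let $N=2^h$ be the power of two with $\frac n{2b}<N\le\frac nb$.
\begin{enumerate}
\item Fill $N$ slots with independent uniformly random elements of $S$.
\item Play a knockout tournament on the slots and return the winner.
A match in round $i$ is won by the element reported smaller by the majority vote with error $q_i$.
If both slots hold the same element, the first advances.
\end{enumerate}
This takes $\sum_{i=1}^hN2^{-i}\cdot O(i)=O(\frac nb)$ comparisons.

Let $F_i(r)$ be the probability that the winner of a round-$i$ match has rank at most $r$, with $F_0(r)=\frac rn$.
The two players of a match are independent, so
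\[F_i(r)=F_{i-1}(r)^2+2(1-q_i)F_{i-1}(r)\big(1-F_{i-1}(r)\big).\]
Thus $F=F_h$ can be computed without any comparisons. This is the only use we make of the recurrence.

For a fixed slot, consider the event that it holds a relevant element, all other slots hold large elements, and it wins all of its matches.
These $N$ events are disjoint, and each makes the winner relevant.
Since $\sum_iq_i\le\frac13$ and $(1-\frac bn)^{N-1}\ge(1-\frac1N)^{N-1}\ge\frac1e$, we get
\[F(b)-F(a)\ge N\cdot\frac sn\cdot\frac1e\cdot\frac23\ge\frac{s}{3eb}\ge\frac s{9b}.\]

\begin{theorem}\label{thm-sampler}
With $O(\frac nb)$ comparisons, one can sample an element whose rank has a known distribution function $F$ satisfying $F(b)-F(a)\ge\frac s{9b}$.
\end{theorem}

\section{Lower Bound}\label{sec-lower}

Assume that $\frac sn\le1-Q-\gamma$; in particular $\gamma<1$.
We take comparisons to be fault-free, since an algorithm can simulate faults with its own random bits.
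Consider an algorithm with success probability at least $1-Q$.
Let $D<\infty$ be its expected number of comparisons on a uniformly random input order.

The algorithm makes any comparison at all with probability at most $D$.
Otherwise its output has a uniformly random rank.
Hence $1-Q\le D+\frac sn$, which gives $D\ge\gamma$.

Say that the algorithm \emph{touches} an element when it compares or outputs it.
Put $m=\lfloor16D\rfloor+1\le17D/\gamma$, and let $E$ be the event that at most $m$ elements are touched.
By Markov's inequality, at most $8D$ comparisons are made with probability at least $\frac78$, so $\Pr[E]\ge\frac78$.
If $m>\frac{\gamma n}{12}$, then $D=\Omega(n)$ and we are done. So let $m\le\frac{\gamma n}{12}$.

As in~\cite{HLR}, we reduce the algorithm to an order statistic.
Take a uniformly random permutation $R_1,\dots,R_n$ of the ranks, and give rank $R_i$ to the $i$-th distinct element touched.
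This reproduces a run on a uniformly random input.
Let $A=\{R_1,\dots,R_m\}$.
The algorithm's random bits and the relative order of $R_1,\dots,R_m$ determine whether $E$ occurs.
If it does, they also determine the index $j$ such that the output has the $j$-th smallest rank in $A$.
The set $A$ is independent of these data, and it is a uniformly random $m$-subset of $\{1,\dots,n\}$.
Conditioning on the data and applying Lemma~\ref{lem-sampling} below, we obtain
\[Q\ge\frac78\cdot\frac23\exp\Big(-\frac{64m}{\gamma W}\Big),\qquad\text{that is,}\qquad m\ge\frac{\gamma W}{64}\ln\frac7{12Q}.\]
For $Q<\frac12$ we have $\ln\frac7{12Q}\ge\frac15\ln\frac1Q$.
As $D\ge\gamma m/17$, part (ii) of Theorem~\ref{thm-main} follows.

\begin{theorem}\label{thm-lower}
If $\frac sn\le1-Q-\gamma$ with $\gamma>0$, then finding a relevant element with probability at least $1-Q$ requires expected $\Omega(\gamma^2\min\{n,W\log\frac1Q\})$ comparisons, even without faults.
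\end{theorem}

\subsection{Sampling lemma}

It remains to show that no order statistic of a small sample is relevant too reliably.

\newcommand{\lemsampling}{Let $0<\gamma\le1$, $s\le(1-\gamma)n$ and $1\le j\le m\le\frac{\gamma n}{12}$.
Let $X$ be the $j$-th smallest member of a uniformly random $m$-subset $A$ of $\{1,\dots,n\}$. Then
\[\Pr\big[X\notin(a,b]\big]\ge\frac23\exp\Big(-\frac{64m}{\gamma W}\Big).\]}
\begin{lemma}\label{lem-sampling}
\lemsampling
\end{lemma}

The proof is in Appendix~\ref{ap-lower}.
In its main case, every relevant rank $r$ is charged to the two irrelevant ranks $r-s$ and $r+s$.
Shifting in both directions cancels the first-order change in probability and leaves only a term in $s^2$.
It also produces the constant $\frac23>\frac12$, which is why $Q$ close to $\frac12$ needs no separate treatment.

\appendix

\section{Supplementary material for Section~\ref{sec-coin}}\label{ap-coin}

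\again{lem-tests}{\lemtests}
\begin{proof}
(1) A newly drawn coin shows exactly $i$ heads in $t$ tosses with probability at most
\[\rho\int_0^1\binom ti\theta^i(1-\theta)^{t-i}\,\mathrm d\theta=\frac\rho{t+1}.\]
Since $4^j\delta t_j=2^{-j}8^L\ge1$, test $j$ admits at most $4\cdot4^j\delta t_j+1\le5\cdot4^j\delta t_j$ values of $i$. Multiplying the two bounds gives (1).

(2) To fail test $j$, the fraction of heads must differ from $\theta$ by at least $4^j\delta$.
For all $0\le j\le L$ we have $t_j(4^j\delta)^2\ge2^j\ge j+1$.
By Lemma~\ref{lem-hoeffding}, some test is failed with probability at most
\[\sum_{j\ge0}2e^{-2(j+1)}=\frac2{e^2-1}<\frac13.\]

(3) To pass test $0$, the fraction of heads must differ from $\theta$ by at least $\delta$.
By Lemma~\ref{lem-hoeffding}, this has probability at most $2e^{-2t_0\delta^2}\le\frac{2Q^2}{25}\le\frac Q{20}$.
\end{proof}

\section{Supplementary material for Section~\ref{sec-lower}}\label{ap-lower}

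\again{lem-sampling}{\lemsampling}
\begin{proof}
\emph{Case 1: $b\le4s$.}
From $a+b\le n$ we get $n-b\ge\frac{n-s}2\ge\frac{\gamma n}2$, and hence $n-b-m\ge\frac{\gamma n}4$.
All members of $A$ exceed $b$ with probability
\[\prod_{i=0}^{m-1}\Big(1+\frac b{n-b-i}\Big)^{-1}\ge\exp\Big(-\frac{4mb}{\gamma n}\Big),\]
and $\frac bn\le\frac{16s^2}{nb}=\frac{16}W$.

\smallskip\noindent
\emph{Case 2: $j\ge\frac{3mb}n$.}
The expected number of members of $A$ in $[1,b]$ is $\frac{mb}n$, and $X\le b$ requires at least $j$ of them.
By Markov's inequality, $\Pr[X>b]\ge\frac23$.

\smallskip\noindent
\emph{Case 3: $b>4s$ and $j<\frac{3mb}n$.}
Here $j<\frac b4$ and $a>\frac34b$.
Then $a+b\le n$ gives $b<\frac47n$, and so $s<\frac n7$.
For $1\le r\le n$,
\[\pi(r):=\Pr[X=r]=\frac{\binom{r-1}{j-1}\binom{n-r}{m-j}}{\binom nm}
=C\prod_{i=1}^{j-1}(r-i)\prod_{i=0}^{m-j-1}(n-r-i),\]
where $C$ does not depend on $r$.
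Fix $r\in(a,b]$, and note that $1\le r-s$ and $r+s\le n$.
Every factor of the first product exceeds $\frac34b-\frac14b=\frac b2$.
Every factor of the second exceeds $\frac37n-\frac1{12}n>\frac n3$.
Replacing $r$ by $r-s$ and by $r+s$ turns a factor $z$ into $z-s$ and $z+s$, in some order, and $(z-s)(z+s)=z^2(1-s^2/z^2)$.
Using $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, we obtain
\[\frac{\pi(r-s)\,\pi(r+s)}{\pi(r)^2}
\ge\Big(1-\frac{4s^2}{b^2}\Big)^{j}\Big(1-\frac{9s^2}{n^2}\Big)^{m}
\ge\exp\Big(-\frac{24ms^2}{nb}-\frac{18ms^2}{n^2}\Big)\ge e^{-42m/W}.\]
Put $\lambda=e^{-21m/W}\le1$.
The inequality of arithmetic and geometric means gives
\[\pi(r-s)+\pi(r+s)\ge2\lambda\,\pi(r).\]
As $r$ runs through $(a,b]$, the ranks $r-s$ and $r+s$ are all distinct and lie outside $(a,b]$.
Summing over $r$ shows that $P=\Pr[X\notin(a,b]]$ satisfies $P\ge2\lambda(1-P)$.
Therefore $P\ge\frac{2\lambda}{1+2\lambda}\ge\frac23\lambda$.
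\end{proof}

The final remark is not part of the proof of Theorem~\ref{thm-main}. It only justifies the condition in part (ii).

\begin{remark}\label{rm-necessary}
Let $u=1-\frac sn$, and consider fault-free instances with $u-Q\le o(1)$.
We claim that expected $o(\min\{n,\log\frac1Q\})$ comparisons suffice.
If $u\le Q$, a blind guess works, so assume $u>Q$.
Passing to subsequences, either $u$ is bounded away from $0$ or $u\to0$.

In the first case, $\frac sn\ge\frac12-o(1)$ gives $W=O(1)$.
With probability $2(u-Q)/u$, run the algorithm of Theorem~\ref{thm-upper} with failure probability $\frac u2$, and otherwise guess.
This fails with probability at most $Q$ and has expected cost $o(1)$.

In the second case, the median of $2t+1$ independent random elements is irrelevant only if at least $t+1$ of them are, which has probability at most $(4u)^{t+1}$.
So $o(\log\frac1Q)$ samples suffice.
Also, the median of any $2un+1=o(n)$ distinct elements is always relevant.
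Without faults, medians take a linear number of comparisons, and the claim follows.
\end{remark}

\end{document}
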